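\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\title[Bergman spaces and level surfaces]{Quasiconformal weighted Bergman spaces in $\R^n$ and the area of level surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
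Koskela, Li and Pandey gave four criteria for a planar quasiconformal mapping to lie in $A^p_\alpha$. One of them uses the length of level sets and was proved for $\alpha\le0$. We extend all four to the unit ball of $\R^n$. For $K$-quasiconformal mappings, the level-set criterion remains valid up to a critical value of $\alpha$ comparable to $H/(H-1)^2$, where $H=K^{1/(n-1)}$, with constants depending only on $n$. For mappings whose Hilbert--Schmidt inner distortion is at most $\kappa$, the critical value is at most $2(n-1)/(\kappa-1)$, and this bound is asymptotically exact as $\kappa\to1$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\B$ be the unit ball of $\R^n$, $n\ge2$. A homeomorphism $f:\B\to\Omega\subset\R^n$ of class $W^{1,n}_{loc}$ is $K$-quasiconformal if $|Df|^n\le KJ_f$ almost everywhere. Given $p>0$ and $\alpha>-1$, we write $f\in A^p_\alpha(\B)$ if
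$$\int_\B|f(z)|^p(1-|z|)^\alpha\,dz<\infty.$$
We study how this condition is reflected in the size of the level sets of $|f|$.

For conformal mappings of the disk, criteria of this kind are due to Karafyllia and Karamanlis \cite{KK}. In the quasiconformal setting, Hardy spaces were studied by Astala and Koskela \cite{AK}, and their weighted versions by Benedict, Koskela and Li \cite{BKL}. Das \cite{Das} has characterized quasiregular mappings in $A^p_\alpha(\B)$ by averaged derivatives.

Our starting point is the work of Koskela, Li and Pandey \cite{KLP}. For $n=2$ they proved that conditions (1)--(4) below are equivalent, and that (5) can be added to the list if $\alpha\le0$. For each $\alpha>0$ they found a counterexample with dilatation depending on $\alpha$. They asked whether, for a fixed $K$, condition (5) survives for small positive $\alpha$.

\subsection{Main results}
Write $\sigma=\mathcal H^{n-1}$, and let $f(\omega)$ be the radial limit of $f$, which exists for $\sigma$-almost every $\omega\in\partial\B$. For $r>0$ put
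\begin{gather*}
F_r:=\{z\in\B:|f(z)|=r\},\qquad U_r:=\{z\in\B:|f(z)|>r\},\\
E_r:=\{\omega\in\partial\B:|f(\omega)|>r\}.
\end{gather*}
The averaged derivative is $a_f(z):=\exp\bigl(\frac1n\fint_{B_z}\log J_f\bigr)$, where $B_z:=B(z,(1-|z|)/2)$. Besides $K$, we use the inner distortion formed with the Hilbert--Schmidt norm $\|\cdot\|$, as in \cite{AIMO}:
$$\KK_f:=\operatorname*{ess\,sup}_{z\in\B}\KK\bigl(Df(z)^{-1}\bigr),\qquad \KK(A):=\frac{\|A\|^n}{n^{n/2}\det A}.$$
In the plane, $\KK_f=\frac12(K+1/K)$ for the least admissible $K$.

\begin{thm}\label{main}
For each $n\ge2$ there are constants $c_n,C_n,\eps_n>0$ with the following property. Let $p>0$ and $\alpha>-1$, and let $f:\B\to\Omega$ be $K$-quasiconformal. Then each of the conditions below implies the other three:
\begin{enumerate}
\item[(1)] $f\in A^p_\alpha(\B)$;
\item[(2)] $\displaystyle\int_0^\infty r^{p-1}|U_r|^{\frac{\alpha+n}{n}}\,dr<\infty$;
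\item[(3)] $\displaystyle\int_0^\infty r^{p-1}\sigma(E_r)^{\frac{\alpha+n}{n-1}}\,dr<\infty$;
\item[(4)] $\displaystyle\int_\B a_f(z)^p(1-|z|)^{\alpha+p}\,dz<\infty$.
\end{enumerate}
They all follow from
\begin{enumerate}
\item[(5)] $\displaystyle\int_0^\infty r^{p-1}\sigma(F_r)^{\frac{\alpha+n}{n-1}}\,dr<\infty$,
\end{enumerate}
and they are equivalent to $(5)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\displaystyle\alpha<c_n\frac{H}{(H-1)^2}$, where $H:=K^{1/(n-1)}$ (no restriction if $K=1$);
\item[(b)] $\KK_f\le1+\eps^2$ with $0<\eps\le\eps_n$, and
$\displaystyle\alpha<\frac{2(n-1)}{\eps^2}\Bigl(1-\frac{C_n}{\sqrt{\log(1/\eps)}}\Bigr)$.
\end{enumerate}
\end{thm}

Case (a) answers the question of \cite{KLP} in every dimension. The next theorem shows that (a) has the right order for all $K$, and that the constant $2(n-1)$ in (b) is best possible.

\begin{thm}\label{example}
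Let $n\ge2$, $\kappa>1$ and $\alpha>2(n-1)/(\kappa-1)$. There is a quasiconformal mapping $f:\B\to\B$, equal to the identity near $\partial\B$, such that $\KK_f\le\kappa$ and $(5)$ fails for every $p>0$. In particular, such an $f$ can be chosen $K$-quasiconformal whenever $\alpha>4(n-1)H/(H-1)^2$.
\end{thm}

Let $\alpha_n(K)$ be the supremum of those $\beta$ for which (1) and (5) are equivalent for all $p>0$, all $\alpha\in(-1,\beta)$ and all $K$-quasiconformal $f$. Define $\alpha_n^*(\kappa)$ in the same way for the class $\KK_f\le\kappa$.

\begin{cor}\label{cor}
For all $n\ge2$ and $K,\kappa>1$,
$$\frac{c_nH}{(H-1)^2}\le\alpha_n(K)\le\frac{4(n-1)H}{(H-1)^2},\qquad
\frac{c_n}{2(\kappa-1)}\le\alpha^*_n(\kappa)\le\frac{2(n-1)}{\kappa-1},$$
and
$$\lim_{\kappa\downarrow1}\,(\kappa-1)\,\alpha_n^*(\kappa)=2(n-1).$$
\end{cor}

We do not compute the critical values for a fixed $K$ or $\kappa$.

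The equivalence of (1)--(4) is obtained by adapting the arguments of \cite{KLP}. The substance of the paper is the range of $\alpha$ in (5). Higher integrability of $Df^{-1}$ can only give a range of order $(K-1)^{-1}$ as $K\to1$, because of radial stretchings, whereas the true order is $(K-1)^{-2}$. A related quadratic effect is known for the dimension of quasicircles, by Smirnov \cite{Sm}, and, up to a logarithmic factor, for that of quasispheres, by Prause \cite{Pr}.

We expand the area of a level surface to second order and show that the first-order terms cancel. The second-order term is controlled by a sharp logarithmic inequality, Lemma~\ref{log}. The resulting estimate at one scale is then iterated in the manner of Gurov and Reshetnyak \cite{GR}.

Section~\ref{prelim} collects the known tools and proves the linear estimates. Theorem~\ref{main} is proved in Section~\ref{positive}, and Theorem~\ref{example} in Section~\ref{negative}.

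\section{Preliminaries}\label{prelim}

\subsection{Notation}
Points of $\R^n$ are written $z=(x,y)\in\R^{n-1}\times\R$, and vector fields $u=(u',u_n)$ accordingly. We put $Q_t:=(-t,t)^n$. The mean of a function $\phi$ over an interval $I$ is $\phi_I$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors. The trace-free symmetric part of $Du$ is $\mathcal Su$, and
$$\LL u:=(-\nabla_xu_n,\ \dv_xu'),\qquad \J g:=|\partial_1g\wedge\dots\wedge\partial_{n-1}g|\le|\cof Dg|.$$
If $g$ is quasiconformal, its restriction to almost every horizontal hyperplane is in $W^{1,n}_{loc}$. Since $n>n-1$, the area formula holds there \cite{MM}: the $\sigma$-measure of the image of an open subset of the hyperplane is the integral of $\J g$ over it. The same applies to concentric spheres and to boundaries of concentric cubes. In particular, $r\mapsto\sigma(F_r)$ is measurable.

\subsection{Quasiconformal mappings}
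Suppose that $\det A=1$ and that $A$ has singular values $e^{s_1}\ge\dots\ge e^{s_n}$. The inequality of arithmetic and geometric means and Taylor's formula give
\begin{equation}\label{KK}
\cosh(s_1-s_n)\le\KK(A)=\Bigl(\frac1n\sum_ie^{2s_i}\Bigr)^{n/2}=1+|s|^2+O(|s|^3),
\end{equation}
the expansion being valid for $|s|\le1$. Consequently
\begin{equation}\label{compare}
\KK_f\le\tfrac12(H+1/H)\quad\Longrightarrow\quad f\text{ is $H^{n-1}$-quasiconformal}.
\end{equation}
Conversely, a $K$-quasiconformal $f$ with $K$ near $1$ has $\KK_f\le1+C(n)(K-1)^2$.

Put $d(w):=\dist(w,\partial\Omega)$ and $S(z):=\partial\B\cap B(z,3(1-|z|))$. The following facts are from \cite{AG} and \cite[Lemmas 2.1 and 4.2, Remark 4.3]{AK}; see also \cite[Section~2]{BKL}.

\begin{lem}\label{basic}
Let $f:\B\to\Omega$ be $K$-quasiconformal and $z\in\B$. With $C_0\ge1$ and the implied constants depending only on $n$ and $K$:
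\begin{enumerate}
\item[(i)] $f(B_z)\supset B\bigl(f(z),d(f(z))/C_0\bigr)$ and $\diam f(B_z)\le C_0\dist(f(B_z),\partial\Omega)$.
\item[(ii)] The set $S'(z):=\{\omega\in S(z):|f(\omega)-f(z)|\le C_0d(f(z))\}$ satisfies $\sigma(S'(z))\asymp(1-|z|)^{n-1}$.
\item[(iii)] If $w_0\notin\Omega$, then $|f(\omega)-w_0|\ge|f(z)-w_0|/C_0$ on a subset of $S(z)$ of measure at least $\sigma(S(z))/2$.
\end{enumerate}
\end{lem}

For quasiconformal mappings $g:Q_4\to\R^n$ we shall consider the inequality
\begin{equation}\label{slice}
\biggl(\int_{-1}^1\Bigl(\int_{(-1,1)^{n-1}}\J g(x,y)\,dx\Bigr)^qdy\biggr)^{1/q}\le C\bigl(\diam g(Q_4)\bigr)^{n-1}.
\end{equation}

\begin{lem}\label{gehring}
If $g^{-1}$ is $K$-quasiconformal, then \eqref{slice} holds with $C=C(n,K)$ for $1\le q\le\frac n{n-1}+\frac{c(n)}H$.
\end{lem}

\begin{proof}
Let $s=n/(n-1)$ and $\phi=|\cof Dg|$. The hypothesis says that $\phi^s\le HJ_g$. Let $Q$ be a cube with $2Q\subset Q_4$. By the isoperimetric inequality, $|g(Q)|^{1/s}\le C(n)\int_{\partial(tQ)}\phi\,d\sigma$ for almost every $t\in(1,2)$. Averaging in $t$, we get
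$$\fint_Q\phi^s\le b\Bigl(\fint_{2Q}\phi\Bigr)^s,\qquad b=C(n)H.$$
By the quantitative form of Gehring's lemma \cite[Section~4]{BI}, such inequalities imply $(\fint_Q\phi^q)^{1/q}\le C(\fint_{2Q}\phi^s)^{1/s}$ for $q=s+c(n,s)/b$. It remains to use H\"older's inequality and $\int_{Q_4}\phi^s\le H|g(Q_4)|$.
\end{proof}

We also need Reshetnyak's stability theorem \cite{Re76,Re94}, in the following form.

\emph{If $\eps$ is small in terms of $n$, every $(1+\eps)$-quasiconformal mapping $g$ of $\B$ can be written on $B(0,\frac12)$ as $g=\varphi\circ G$, where $\varphi$ is conformal and $\|G-\id\|_{W^{1,2n}(B(0,1/2))}\le C(n)\eps$.}

For $n\ge3$, $\varphi$ is a M\"obius transformation. For $n=2$ the statement is the Sto\"ilow factorization, with $G$ the principal solution of the Beltrami equation. On small balls we may replace $\varphi$ by a similarity.

\begin{lem}\label{stable}
Let $g:Q_4\to\R^n$ be quasiconformal with $\KK(Dg)\le1+\eps^2$, where $\eps>0$ is small in terms of $n$. There is $r_\eps=r_\eps(n)>0$ such that for $z_0\in Q_3$ and $r\le r_\eps$ one can find a sense-preserving similarity $P$ for which $u:=P^{-1}\circ g-\id$ satisfies
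\begin{equation}\label{close}
\frac1r\sup_{B(z_0,r)}|u|+\Bigl(\fint_{B(z_0,r)}\|Du\|^{2n}\Bigr)^{1/2n}\le C(n)\eps.
\end{equation}
Moreover, almost everywhere,
\begin{equation}\label{strain}
\|\mathcal Su\|\le\eps+C(n)(\eps^2+\|Du\|^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{KK}, $g$ is $(1+C\eps)$-quasiconformal. Put
$$e(r):=\inf_P\frac1r\sup_{B(z_0,r)}|P^{-1}\circ g-\id|,$$
and let $\eta=\eta(n)$ be small. Normalized quasiconformal mappings form a compact family, and their limits as $\eps\to0$ are conformal. Hence there is $r_1=r_1(n)<1$ such that $e(r_1)\le\eta$ whenever $\eps$ is small.

Suppose that $e:=e(r)\le\eta$. Normalize so that $B(z_0,r)=\B$ and $|g-\id|\le e+\eps$ there, and write $g=\varphi\circ G$. Then $|G-\id|\le C\eps$, so $|\varphi-\id|\le C(e+\eps)$ on $B(0,\frac25)$. It follows that
\begin{equation}\label{C2}
\|\varphi-\id\|_{C^2(B(0,1/3))}\le C(e+\eps).
\end{equation}
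This is Cauchy's estimate if $n=2$, and it holds for $n\ge3$ because the M\"obius group is a finite-dimensional Lie group. Comparing $g$ with the first-order Taylor polynomial of $\varphi$ at $0$, we find $e(\theta r)\le C\theta e(r)+C\eps/\theta$ for $\theta\le\frac14$.

Fix $\theta$ with $C\theta\le\frac12$. For small $\eps$ we can iterate, and $e(\theta^jr_1)\le C\eps$ for $j\ge j(n,\eps)$. For these radii, \eqref{C2} and the bound for $G$ give \eqref{close} with $r=\theta^jr_1/4$. The intermediate radii follow after enlarging $C$.

Inequality \eqref{strain} is trivial where $\|Du\|\ge\frac12$. Elsewhere put $A=\Id+Du$. The matrix $\frac12\log(A^TA)$ differs from the symmetric part of $Du$ by $O(\|Du\|^2)$. Its trace-free part has norm at most $\eps+C\eps^2$ by \eqref{KK}.
\end{proof}

\subsection{Preliminary results}
In this subsection $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_*$ are the inner product and the norm of $L^2(\R^{n-1};\R^n)$, and a field $X$ on $\R^n$ is viewed as a function $y\mapsto X(y)$ with values in this space. The operator $\LL$ is symmetric, with a Hermitian symbol $L(\xi)$. Let
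$$\mathcal T:=\LL(\partial_y-\LL)^{-1}$$
be the Fourier multiplier with symbol $L(\xi)(i\tau-L(\xi))^{-1}$. It is a contraction on $L^2(\R^n;\R^n)$.

The coefficient $\frac12$ in the next lemma is the source of the sharp constant in Theorem~\ref{main}. The growing intervals in its proof are a one-dimensional version of the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}.

\begin{lem}\label{log}
Let $Z\in L^2(\R^n;\R^n)$ satisfy $\|Z(y)\|_*\le\beta$ for almost every $y$. If $V\subset\R$ and $0<|V|<1$, then
$$\fint_V\|\mathcal TZ(y)\|_*^2\,dy\le\Bigl(1+\frac12\log\frac1{|V|}\Bigr)\beta^2+\|Z\|_{L^2(\R^n)}^2.$$
\end{lem}

\begin{proof}
By mollification and approximation we may assume that all derivatives of $Z$ are in $L^2$ and that $V$ is a finite union of disjoint compact intervals. Put $X=\mathcal TZ$ and $Y=X+Z$. From the symbols,
$$\partial_yX=\LL Y,\qquad \|X\|_{L^2}^2+\|Y\|_{L^2}^2=\|Z\|_{L^2}^2.$$
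Let $I=[y_-,y_+]$, and write $X_\pm=X(y_\pm)$, $Y_\pm=Y(y_\pm)$. With $v(y)=\int_{y_-}^yY$ we have $X=X_-+\LL v$. Since $\LL$ is symmetric,
$$\int_I\langle X,Y\rangle=\langle X_-,v(y_+)\rangle+\tfrac12\langle\LL v(y_+),v(y_+)\rangle,$$
that is,
\begin{equation}\label{null}
2\fint_I\langle X,Y\rangle=\langle X_++X_-,Y_I\rangle.
\end{equation}

Define
$$\Phi(I):=2\fint_I\langle X,Y\rangle-\|Y_I\|_*^2.$$
If $I$ is dilated about its centre by the factor $e^t$, the mean $\phi_I$ of a continuous function has $t$-derivative $\frac12(\phi(y_+)+\phi(y_-))-\phi_I$. Using \eqref{null} and $\langle a,b\rangle\ge-\frac14\|a-b\|_*^2$, we obtain
\begin{equation}\label{mono}
\frac d{dt}\Phi(I)=\sum_\pm\langle X_\pm-Y_I,\,Y_\pm-Y_I\rangle\ge-\frac14\sum_\pm\|Z(y_\pm)\|_*^2\ge-\frac{\beta^2}2.
\end{equation}

Now dilate all components of $V$ simultaneously in this way. Whenever some of them touch, replace them by their union and continue. This produces sets $V_t$ with $|V_t|=e^t|V|$, and there are finitely many mergers. Let
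$$\Psi(t):=\frac1{|V_t|}\sum_I|I|\,\Phi(I),$$
the sum being over the components of $V_t$. By convexity of $\|\cdot\|_*^2$, a merger cannot decrease $\Psi$. Between mergers the ratios $|I|/|V_t|$ are constant, so $\Psi'\ge-\beta^2/2$ by \eqref{mono}. At the start, Jensen's inequality gives
$$\Psi(0)\ge\fint_V\bigl(2\langle X,Y\rangle-\|Y\|_*^2\bigr)=\fint_V\bigl(\|X\|_*^2-\|Z\|_*^2\bigr)\ge\fint_V\|X\|_*^2-\beta^2.$$
At time $T=\log(1/|V|)$ we have $|V_T|=1$, so $\Psi(T)\le2\|X\|_{L^2}\|Y\|_{L^2}\le\|Z\|_{L^2}^2$. The lemma follows from $\Psi(0)\le\Psi(T)+T\beta^2/2$.
\end{proof}

Fix $\chi\in C_c^\infty((-1,1)^{n-1})$ with $\sum_{j\in\mathbb Z^{n-1}}\chi(x-j)^2=1$. Then $\int\chi^2=1$.

\begin{lem}\label{locallog}
Let $0<\eps<\frac12$ and $T=\log(1/\eps)$. Suppose that $u:Q_1\to\R^n$ satisfies \eqref{strain} and $\sup|u|+\|Du\|_{L^4}\le C(n)\eps$. If $V\subset(-\frac12,\frac12)$ and $|V|=\eps$, then
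$$\fint_V\int\chi(x)^2|\LL u(x,y)|^2\,dx\,dy\le\bigl(\sqrt T+C(n)\bigr)^2\eps^2.$$
\end{lem}

\begin{proof}
For fields $\Sigma$ of symmetric matrices, define a multiplier $\mathcal P$ in the $x$-variables by
$$\widehat{\mathcal P\Sigma}:=\Bigl(2\widehat\Sigma_{1n},\dots,2\widehat\Sigma_{n-1,n},\ \widehat\Sigma_{nn}-\sum_{k,l<n}\frac{\xi_k\xi_l}{|\xi|^2}\widehat\Sigma_{kl}\Bigr).$$
Then $|\widehat{\mathcal P\Sigma}|^2\le2\|\widehat\Sigma\|^2$, and $\mathcal P$ annihilates scalar matrices. For compactly supported $v\in W^{1,2}$ it follows that $\mathcal P\mathcal Sv=\partial_yv-\LL v$. Hence $\LL v=\mathcal T\mathcal P\mathcal Sv$.

Take $v=\chi(x)\zeta(y)u$, where $\zeta\in C_c^\infty(-1,1)$, $0\le\zeta\le1$ and $\zeta=1$ on $(-\frac12,\frac12)$. Truncating $\mathcal Su$ at norm $\eps$ and using \eqref{strain}, we can write $\mathcal Sv=\Sigma_1+\Sigma_2+\Sigma_3$ with
$$\|\Sigma_1\|\le\eps|\chi|\zeta\ \text{ pointwise},\qquad\|\Sigma_2\|_{L^2}\le C\eps^2,\qquad\|\Sigma_3\|_{W^{1,2}}\le C\eps.$$
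Here $\Sigma_3$ is the trace-free symmetric part of $u\otimes\nabla(\chi\zeta)$.

Put $N(X)=(\fint_V\|X(y)\|_*^2\,dy)^{1/2}$. Lemma~\ref{log} with $\beta^2=2\eps^2$ gives $N(\mathcal{TP}\Sigma_1)\le\eps\sqrt{T+C}$. Since $|V|=\eps$, we have $N(\mathcal{TP}\Sigma_2)\le C\eps^{3/2}$. The multiplier $\mathcal{TP}$ is bounded on $W^{1,2}(\R^n)$, so the trace inequality gives $N(\mathcal{TP}\Sigma_3)\le C\eps$. Finally, $N(\chi\LL u-\LL v)\le C\sup|u|\le C\eps$. Adding the four bounds proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{positive}

The first two subsections treat the implications that hold for every $\alpha>-1$. In Subsection~\ref{small} we prove \eqref{slice} with the asymptotically sharp exponent, and in Subsection~\ref{global} we pass from \eqref{slice} to (5). Set
$$m(r):=\sigma(E_r),\qquad\delta(r):=\sup\{1-|z|:z\in U_r\},\qquad|U|_\beta:=\int_U(1-|z|)^\beta dz,$$
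with $\delta(r)=0$ if $U_r$ is empty. Fix $w_0\in\partial\Omega$ and a number $r_0$ larger than both $|w_0|$ and $\max_{|z|\le1/2}|f(z)|$.

\subsection{(5) implies (3)}
For $r\ge r_0$, every radius ending in $E_r$ meets $F_r$, and $F_r\subset\{|z|>\frac12\}$. The radial projection is Lipschitz on the latter set, so $m(r)\lesssim\sigma(F_r)$. Since $m$ is bounded, (5) implies (3).

\subsection{Equivalence of (1)--(4)}
We show that each of these conditions is equivalent to
\begin{equation}\label{zero}
\int_0^\infty r^{p-1}\delta(r)^{\alpha+n}\,dr<\infty.
\end{equation}
Let $M(t)=\max_{|z|=t}|f(z)|$. By Tonelli's theorem, \eqref{zero} says that $\int_0^1M(t)^p(1-t)^{\alpha+n-1}dt<\infty$. This is equivalent to (4) by \cite[Theorem~1.1]{BKL}, applied with the weight exponent $\alpha+1>0$. For (1), (2) and (3), use the identity $\int_\B|f|^p(1-|z|)^\alpha dz=p\int_0^\infty r^{p-1}|U_r|_\alpha\,dr$ and the next lemma with $\beta=\alpha$ and $\beta=0$.

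\begin{lem}
There is $\Lambda=\Lambda(n,K)>1$ such that, for $\beta>-1$ and $r\ge r_0$,
\begin{align*}
\delta(\Lambda r)^{n-1}&\lesssim m(r),& m(2r)&\lesssim\delta(r)^{n-1},\\
\delta(\Lambda r)^{n+\beta}&\lesssim|U_r|_\beta,& |U_{\Lambda r}|_\beta&\lesssim m(r)\delta(r)^{\beta+1}.
\end{align*}
\end{lem}

\begin{proof}
By Lemma~\ref{basic}(i), $|f(z)-w_0|\le(1+C_0)|f(z')-w_0|$ for $z'\in B_z$. Combining this with Lemma~\ref{basic}(iii), we can choose $\Lambda$ so that
$$B_z\subset U_r\quad\text{and}\quad\sigma(E_r\cap S(z))\ge\tfrac12\sigma(S(z))\qquad\text{for all }z\in U_{\Lambda r}.$$
This proves the two inequalities on the left.

For fixed $t$, the integral of $\sigma(E_r\cap S(t\omega))/\sigma(S(t\omega))$ over $\omega\in\partial\B$ equals $m(r)$. Hence $\sigma(\{\omega:t\omega\in U_{\Lambda r}\})\le2m(r)$. Integration over $1-\delta(r)<t<1$ gives the bound for $|U_{\Lambda r}|_\beta$.

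If $E_{2r}\neq\emptyset$, then $0<\delta(r)\le\frac12$. The radial segments from $(1-\delta(r))\omega$ to $\omega\in E_{2r}$ form a family of modulus comparable to $m(2r)\delta(r)^{1-n}$. Their images cross the ring $\{r<|w|<2r\}$, so this modulus is at most $C(n)K$.
\end{proof}

\subsection{Areas of parallel slices for small distortion}\label{small}

\begin{thm}\label{local}
Let $g:Q_4\to\R^n$ be quasiconformal with $\KK(Dg)\le1+\eps^2$, where $\eps>0$ is small in terms of $n$. Then \eqref{slice} holds, with a constant depending only on $n,\eps,q$, whenever
$$1\le q<\frac2{\eps^2}\Bigl(1-\frac{C(n)}{\sqrt{\log(1/\eps)}}\Bigr).$$
\end{thm}

Throughout this subsection $T=\log(1/\eps)$. The constants $C$ and those implied by $O(\cdot)$ depend only on $n$, while $C_\eps$ may also depend on $\eps$. We normalize $\diam g(Q_4)=1$. Lemma~\ref{stable} with $r=r_\eps$ gives $\|Dg\|_{L^{2n}(Q_3)}\le C_\eps$. Thus, for intervals $I\subset(-2,2)$,
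\begin{equation}\label{crude}
\fint_I\int_{(-3,3)^{n-1}}\|Dg\|^{n-1}dx\,dy\le C_\eps|I|^{-1/2}.
\end{equation}
Fix $\psi\in C_c^\infty((-2,2)^{n-1})$ with $0\le\psi\le1$ and $\psi=1$ on $(-1,1)^{n-1}$, and put
$$\A(y):=1+\int\psi(x)\,\J g(x,y)\,dx.$$

\begin{lem}\label{onescale}
There is $h_\eps\in(0,1)$, depending only on $n$ and $\eps$, with the following property. For each interval $I\subset(-2,2)$ with $|I|\le h_\eps$ there is an affine function $\ell^I$ such that
\begin{equation}\label{affine}
\fint_I|\A-\ell^I|\le C\eps^2\A_I
\end{equation}
and, for every $V\subset I$ with $|V|=\eps|I|$,
\begin{equation}\label{onV}
\fint_V(\A-\ell^I)\le\tfrac12(\sqrt T+C)^2\eps^2\A_I.
\end{equation}
\end{lem}

\begin{proof}
Let $h=|I|$, and let $y_0$ be the centre of $I$. For $j\in\mathbb Z^{n-1}$ with $hj\in[-\frac52,\frac52]^{n-1}$, apply Lemma~\ref{stable} to the ball with centre $(hj,y_0)$ and radius $3nh$. We get a similarity $P_j$, with scaling factor $\lambda_j$, and a field $u^j=P_j^{-1}\circ g-\id$. Put
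$$\chi_j(x):=\chi(x/h-j),\qquad b_j:=\psi(hj)\lambda_j^{n-1},\qquad\mu:=1+h^{n-1}\sum_jb_j,$$
and let $\Gamma_j:=hj+[-\frac h2,\frac h2]^{n-1}$. By \eqref{close}, $\lambda_j^{n-1}\le C\fint_{\Gamma_j\times I}\|Dg\|^{n-1}$. Therefore \eqref{crude} shows that, if $h_\eps$ is small enough,
\begin{equation}\label{sumlambda}
h\sum_j\lambda_j^{n-1}h^{n-1}\le\eps^3.
\end{equation}

Write $s_2(U)=\frac12((\operatorname{tr}U)^2-\operatorname{tr}U^2)$. Taylor's formula for small $Du$, and a trivial bound otherwise, give
$$\J(\id+u)=1+\dv_xu'+s_2(D_xu')+\tfrac12|\nabla_xu_n|^2+O(\|Du\|^3+\|Du\|^{2n}).$$
We have $\J g=\lambda_j^{n-1}\J(\id+u^j)$ and $\psi=\sum_j\psi(hj)\chi_j^2+O(h)$. Hence \eqref{close} and \eqref{crude} yield, for small $h_\eps$,
\begin{equation}\label{expand}
\A=\mu+\A_1+\A_2+\A_3\quad\text{on }I,\qquad\fint_I|\A_3|\le C\eps^3\mu,
\end{equation}
where
\begin{align*}
\A_1(y)&=-\sum_jb_j\int\nabla(\chi_j^2)\cdot(u^j)'\,dx,\\
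\A_2(y)&=\sum_jb_j\int\chi_j^2\Bigl(s_2\bigl(D_x(u^j)'\bigr)+\tfrac12|\nabla_xu^j_n|^2\Bigr)dx.
\end{align*}
By \eqref{close}, $|\A_1|\le C\eps\mu$ and $\fint_I|\A_2|\le C\eps^2\mu$. In particular $\A_I=(1+O(\eps))\mu$.

\emph{The first-order term.} On $\Gamma_i\times I$, only the indices with $|j-i|_\infty\le1$ contribute to $\A_1$. For these we have $\id+u^j=P_j^{-1}P_i(\id+u^i)$. Since $|u^i|,|u^j|\le C\eps h$, the linear part $R_{ij}$ of $P_j^{-1}P_i$ is $\Id+O(\eps)$. Hence $b_j=b_i+O(\eps b_i+h\lambda_i^{n-1})$. From $u^j=(P_j^{-1}P_i-\id)+R_{ij}u^i$ we now get
$$b_ju^j=b_j(P_j^{-1}P_i-\id)+b_iu^i+O\bigl(\eps h(\eps b_i+h\lambda_i^{n-1})\bigr)\quad\text{on }\Gamma_i\times I.$$
The first term on the right is affine in $y$. The second contributes nothing to $\A_1$, because $\sum_j\nabla(\chi_j^2)=0$. Summing over $i$ and using \eqref{sumlambda}, we find an affine function $\ell^I$ with
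\begin{equation}\label{first}
|\mu+\A_1-\ell^I|\le C\eps^2\mu\quad\text{on }I.
\end{equation}
This proves \eqref{affine}.

\emph{The second-order term.} For $v\in W^{1,2}_{loc}(\R^{n-1};\R^{n-1})$ we have, in the sense of distributions,
$$s_2(Dv)=\dv(v\dv v)-\tfrac12\sum_{k,l}\partial_k\partial_l(v_kv_l).$$
Apply this to $v=(u^j)'(\cdot,y)$ and test with $\chi_j^2$. As $|v|\le C\eps h$, Young's inequality gives
$$\int\chi_j^2s_2(Dv)\,dx\le\frac12\int\chi_j^2(\dv v)^2dx+C\eps^2h^{n-1}.$$
Thus $\A_2\le\frac12\sum_jb_j\int\chi_j^2|\LL u^j|^2dx+C\eps^2\mu$. Lemma~\ref{locallog}, applied to the fields $z\mapsto h^{-1}u^j((hj,y_0)+hz)$, shows that
$$\fint_V\A_2\le\tfrac12(\sqrt T+C)^2\eps^2\mu.$$
Also $\fint_V|\A_3|\le C\eps^2\mu$ by \eqref{expand}. Together with \eqref{first}, these bounds give \eqref{onV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We first show that $\ell^I$ is nearly constant when $I$ is short. Choose $N$ with $(3/4)^N\le\eps^2$. Let $I\subset(-1,1)$ have centre $y_0$ and length at most $2^{-N}h_\eps$. For $0\le k\le N$, let $I_k=2^kI$ be the concentric dilate, and write $\ell_k=\ell^{I_k}$.

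By \eqref{affine}, both $\A_{I_k}$ and $\A_{I_{k+1}}$ are within $C\eps^2\A_{I_{k+1}}$ of $\ell_{k+1}(y_0)$. So $\A_{I_{k+1}}\le\frac32\A_{I_k}$, and then $\fint_{I_k}|\ell_k-\ell_{k+1}|\le C\eps^2\A_{I_k}$. The normalized slopes $t_k=|I_k||\ell_k'|/\A_{I_k}$ therefore satisfy
$$t_k\le\tfrac34t_{k+1}+C\eps^2,\qquad t_N\le C.$$
Hence $t_0\le C\eps^2$, and $|\ell^I-\A_I|\le C\eps^2\A_I$ on $I$. Now \eqref{onV} gives
\begin{equation}\label{step}
\fint_V\A\le e^\gamma\A_I\quad\text{if }V\subset I,\ |V|=\eps|I|,\qquad\gamma:=\tfrac12(\sqrt T+C)^2\eps^2.
\end{equation}

Divide $(-1,1)$ into $C_\eps$ equal intervals of length at most $2^{-N}h_\eps$, and let $J$ be one of them. Suppose that $V\subset J$ and $|V|=\eps^k|J|$ with $k\ge1$. By the rising sun lemma in the form of \cite{KLS}, there are disjoint intervals $J_i\subset J$ that cover almost all of $V$ and satisfy $|V\cap J_i|=\eps|J_i|$. Their union $V'$ has measure $\eps^{k-1}|J|$, and $\fint_V\A\le e^\gamma\fint_{V'}\A$ by \eqref{step}. By induction, $\fint_V\A\le e^{k\gamma}\A_J$.

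It follows that the decreasing rearrangement of $\A|_J$ is at most $e^{k\gamma}\A_J$ at the point $e^{-kT}|J|$. Since $\A_J\le C_\eps$,
$$\int_J\A^q\le C_\eps^q\sum_{k\ge0}e^{-kT}e^{(k+1)q\gamma}.$$
The series converges for $q<T/\gamma=2\eps^{-2}(1+C/\sqrt T)^{-2}$, which proves the theorem.
\end{proof}

\subsection{(1) implies (5) in cases (a) and (b)}\label{global}
By the remark after \eqref{compare}, there is $H_n>1$ such that case (a) with $H\le H_n$ is contained in case (b), provided that $c_n$ is small. For $H\ge H_n$ we have $H/(H-1)^2\le C(n)/H$. It is thus enough to treat (b) and the case $\alpha<c/H$, with a small $c=c(n)$.

Let $q=(\alpha+n)/(n-1)>1$. In these two cases, Theorem~\ref{local} and Lemma~\ref{gehring} respectively give \eqref{slice}, with a uniform constant, for all $g=f^{-1}\circ\Theta$ where $\Theta:Q_4\to\Omega$ is a smooth embedding with dilatation close enough to $1$. In case (b) we use here that the inequality for $\alpha$ is strict, so that $\eps$ can be increased slightly.

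To flatten the spheres near a point $te_n$, $t>0$, we use the map
\begin{equation}\label{chart}
\Theta_t(x,y):=(t+y)\frac{(x,t)}{|(x,t)|}.
\end{equation}
It satisfies $|\Theta_t(x,y)|=t+y$ and $D\Theta_t(z)=\Id+O(|z|/t)$ near $0$. At other points we compose it with a rotation.

Fix a small $\tau>0$, and let $R>0$. Cover $\Omega\cap\{R<|w|<2R\}$ by balls $B(w_i,\rho_i)$ centred in this set, with $\rho_i=\tau\min\{d(w_i),R\}$, so that the balls $B(w_i,\rho_i/5)$ are disjoint. Put $z_i=f^{-1}(w_i)$. For small $\tau$, the chart at $w_i$ maps $Q_{2\rho_i}$ onto a set containing $B(w_i,\rho_i)$. By Lemma~\ref{basic}(i) it maps $Q_{8\rho_i}$ into $f(B_{z_i})$, and its dilatation there is $1+O(\tau)$. After rescaling we may apply \eqref{slice} in each chart. Minkowski's inequality gives
\begin{equation}\label{sum}
\Bigl(\int_R^{2R}\sigma(F_r)^q\,dr\Bigr)^{1/q}\lesssim\sum_i\rho_i^{1/q}(1-|z_i|)^{n-1},
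\end{equation}
with a constant independent of $R$.

The number of indices with $C_0d(w_i)>R/2$ is bounded, and each of them contributes at most $R^{1/q}\delta(R)^{n-1}$. For the other indices, $\rho_i=\tau d(w_i)$, and the sets of Lemma~\ref{basic}(ii) satisfy $S'(z_i)\subset E_{R/2}$. If $\omega\in S'(z_i)$, then $|w_i-f(\omega)|\le C_0\rho_i/\tau$. So for each $k\ge0$, those $S'(z_i)$ with $2^{-k-1}R<\rho_i\le2^{-k}R$ have bounded overlap, and the corresponding terms in \eqref{sum} add up to at most $C(2^{-k}R)^{1/q}m(R/2)$. Summing over $k$, we arrive at
$$\int_R^{2R}r^{p-1}\sigma(F_r)^q\,dr\lesssim R^p\bigl(\delta(R)^{\alpha+n}+m(R/2)^q\bigr).$$
Finally, sum over $R=2^l$, $l\in\mathbb Z$. Since $\delta$ and $m$ are nonincreasing, the sum is finite by \eqref{zero} and (3). Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem \ref{example}}\label{negative}

The example is a staircase laminate, a type of construction introduced by Faraco \cite{Fa}; see also \cite{AFS}. At each step we give up a fixed proportion of the horizontal hyperplanes, which makes room to wrinkle the others in all $n-1$ directions. Their images then gain area, and the differential returns to its original shape.

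Choose $\kappa'$ with $1+2(n-1)/\alpha<\kappa'<\kappa$, and consider the open cone
$$\mathcal U:=\{A:\|A\|^n<n^{n/2}\kappa'\det A\}.$$
We say that $A$ \emph{splits} into $A_1$ and $A_2$ if
\begin{equation}\label{split}
A=\theta A_1+(1-\theta)A_2,\qquad A_1-A_2=\eta\otimes\xi,
\end{equation}
for some $\theta\in(0,1)$ and $\eta,\xi\in\R^n$. The determinant is affine on the segment $[A_1,A_2]$ and $\|\cdot\|^n$ is convex. Hence the segment lies in $\mathcal U$ if its endpoints do. We write matrices as $(B|v)$, where $v$ is the last column.

\subsection{Two splittings of matrices}

\begin{lem}\label{wrinkle}
Let $B^TB=\Id$, $\det(B|v)>0$ and $\lambda>1$. Finitely many successive splittings turn $(B|v)$ into matrices $(\tilde B|v)$ with $\tilde B^T\tilde B=\lambda^2\Id$ and $\det(\tilde B|v)=\det(B|v)$.
\end{lem}

\begin{proof}
Let $e=v/|v|$. At every stage our matrices will have the form $B=W+\beta\,e\otimes t$, where $W^Te=0$, $t\in\R^{n-1}$ is a unit eigenvector of $W^TW$ with eigenvalue $a\in(0,1]$, each of the other $n-2$ eigenvalues is $1$ or $\lambda^2$, and
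$$\beta^2<\lambda^2-a.$$
This holds initially, with $a=1-\beta^2$ and all other eigenvalues equal to $1$.

Suppose that $\xi\perp t$ is a unit eigenvector with eigenvalue $1$. Put $W_\pm=W\pm\nu\,Wt\otimes\xi$. In the basis $t,\xi$, the matrix $W_\pm^TW_\pm$ has the block
$$\begin{pmatrix}a&\pm\nu a\\ \pm\nu a&1+\nu^2a\end{pmatrix},$$
and it agrees with $W^TW$ on the orthogonal complement. Choose $\nu>0$ so that the larger eigenvalue of this block is $\lambda^2$. The smaller one is then $a_1=a/\lambda^2$, with an eigenvector of the form $t_\pm=\cos\vartheta\,t\pm\sin\vartheta\,\xi$. The upper left entry shows that $\lambda^2-a=(\lambda^2-a_1)\cos^2\vartheta$. Hence $\beta_1:=\beta/\cos\vartheta$ satisfies $\beta_1^2<\lambda^2-a_1$. The matrices
$$B_\pm:=W_\pm+\beta_1e\otimes t_\pm=B\pm(\nu Wt+\beta\tan\vartheta\,e)\otimes\xi$$
are again of the required form, with one more eigenvalue equal to $\lambda^2$, and $(B|v)$ splits into $(B_\pm|v)$.

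After $n-2$ such steps, all eigenvalues other than $a$ equal $\lambda^2$. We split once more, into $\tilde B=W\pm\sqrt{\lambda^2-a}\,e\otimes t$. Then $\tilde B^T\tilde B=\lambda^2\Id$. In a suitable orthonormal basis, each step adds to one column a combination of the others, so the determinant does not change.
\end{proof}

Put $s=\alpha+n$. Define $\phi\in(0,\pi/4)$, $\rho>0$ and a set of matrices $\mathcal G$ by
\begin{gather*}
\tan^2\phi=\frac{n-1}{s-1},\qquad\rho=\frac{s\cos\phi}{s-1},\\
\mathcal G:=\{(B|v):B^TB=\Id,\ |v|=\rho,\ \det(B|v)=\rho\cos\phi\}.
\end{gather*}

\begin{lem}\label{layer}
We have $\mathcal G\subset\mathcal U$. If $\lambda>1$ is close enough to $1$ and $\theta=\lambda^{-s}$, then for every $(B|v)\in\mathcal G$ we can write $v=\theta v_1+(1-\theta)v_2$ in such a way that $(B|v_2)\in\mathcal U$ and finitely many splittings turn $(B|v_1)$ into matrices of $\lambda\mathcal G$. All matrices that occur belong to $\mathcal U$.
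\end{lem}

\begin{proof}
Note that
$$\frac1{\cos2\phi}=\frac{s+n-2}{s-n}=1+\frac{2(n-1)}\alpha<\kappa'.$$
Since $\rho\cos\phi=s/(s+n-2)$, $\rho^2\le s/(s-1)$ and $s>2$, every $A\in\mathcal G$ satisfies
$$\KK(A)\le\Bigl(1+\frac1{n(s-1)}\Bigr)^{n/2}\frac{s+n-2}s\le e^{1/s}\,\frac{s+n-2}s<\frac{s+n-2}{s-n}.$$
So $\mathcal G\subset\mathcal U$.

Given $(B|v)\in\mathcal G$, write $v=\rho\,e(\phi)$ with $e(\vartheta)=\sin\vartheta\,\mathbf t+\cos\vartheta\,\mathbf n$. Here $\mathbf t$ is a unit vector in the range of $B$, and $\mathbf n$ is the positively oriented unit normal to this range. Define
$$v_1:=\lambda\rho\,e(\phi_\lambda),\qquad\cos\phi_\lambda=\lambda^{n-1}\cos\phi,\quad0<\phi_\lambda<\phi.$$
Then $|v_1|=\lambda\rho$ and $\det(B|v_1)=\lambda^n\rho\cos\phi$. By Lemma~\ref{wrinkle}, $(B|v_1)$ can be split into matrices of $\lambda\mathcal G\subset\mathcal U$. Going backwards through the splittings, we see that all intermediate matrices are in $\mathcal U$.

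At $\lambda=1$ we have $d\phi_\lambda/d\lambda=-(n-1)\cot\phi=-(s-1)\tan\phi$. Therefore, as $\lambda\downarrow1$,
\begin{align*}
v_2=\frac{v-\lambda^{-s}v_1}{1-\lambda^{-s}}\ \longrightarrow\ v-\frac1s\frac{dv_1}{d\lambda}\Big|_{\lambda=1}
&=\frac{\rho(s-1)}s\bigl(e(\phi)+\tan\phi\,e'(\phi)\bigr)\\
&=\cos\phi\,e(\phi)+\sin\phi\,e'(\phi)=e(2\phi).
\end{align*}
The convergence is uniform on $\mathcal G$, and $\KK(B|e(2\phi))=1/\cos2\phi<\kappa'$. Hence $(B|v_2)\in\mathcal U$ for $\lambda$ near $1$.
\end{proof}

\subsection{Area estimates for images of parallel hyperplanes}
Splittings are realized by the usual oscillation. Suppose that $g$ is affine on a cube, with $Dg=A$ as in \eqref{split} and $A_1,A_2\in\mathcal U$. Let $\Pi$ be a continuous $1$-periodic function with slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$. Let $0\le\zeta\le1$ be a smooth cutoff supported in the cube and equal to $1$ on a slightly smaller cube. Replace $g$ by
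\begin{equation}\label{osc}
g(z)+k^{-1}\zeta(z)\,\Pi(k\,\xi\cdot z)\,\eta.
\end{equation}
The new differential is within $O(1/k)$ of $[A_1,A_2]$, so it lies in $\mathcal U$ for large $k$. In the smaller cube it equals $A_1$ where the fractional part of $k\,\xi\cdot z$ lies in $(0,\theta)$, and $A_2$ almost everywhere else. Each of these two regions can be filled by finitely many cubes, up to an arbitrarily small measure, so the operation can be repeated.

Fix $\lambda$ and $\theta=\lambda^{-s}$ as in Lemma~\ref{layer}. We construct Lipschitz maps $g_j:\R^n\to\R^n$, equal to the identity outside $Q_1$, with $Dg_j\in\mathcal U$ almost everywhere. Along with them we construct sets $Y_j\subset(-1,1)$ and $G_j\subset(-1,1)^{n-1}\times Y_j$. Each $G_j$ is a finite union of disjoint open cubes, on each of which $g_j$ is affine with differential in $\lambda^j\mathcal G$, and
\begin{equation}\label{measures}
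|Y_j|<3\theta^j,\qquad|G_j|>c\,\theta^j
\end{equation}
with a fixed $c>0$.

By polar decomposition and the formula in \eqref{KK}, $\mathcal U$ is path connected. Take a smooth path $A(t)$ in $\mathcal U$ that equals $\Id$ for $t\le0$ and a fixed element of $\mathcal G$ for $t\ge1$. For small $\tau>0$, the map $g_0(z)=A(-\tau\log|z|)z$ has differential in $\mathcal U$ and is linear near $0$. Let $G_0$ be a small cube about $0$, $Y_0=(-1,1)$ and $c=|G_0|/2$.

Given $g_j$, apply \eqref{osc} in all cubes of $G_j$, with $\xi=e_n$ and one common $k$, to split $\lambda^j(B|v)$ into $\lambda^j(B|v_1)$ and $\lambda^j(B|v_2)$. Let $Y_{j+1}$ consist of those $y\in Y_j$ for which the fractional part of $ky$ lies in $(0,\theta)$. Then $|Y_{j+1}|\to\theta|Y_j|$ as $k\to\infty$. The inequalities \eqref{measures} are strict, so we can choose the cutoffs and then $k$ to ensure the following:
\begin{itemize}
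\item $|Y_{j+1}|<3\theta^{j+1}$;
\item the differential has the form $\lambda^j(B|v_2)$ on an open set $Z_j\subset G_j$ of measure greater than $c(1-\theta)\theta^j$;
\item it has the form $\lambda^j(B|v_1)$ on an open subset of $G_j\cap(\R^{n-1}\times Y_{j+1})$ of measure greater than $c\,\theta^{j+1}$.
\end{itemize}
In the last set, carry out the remaining splittings of Lemma~\ref{layer}, with so small a loss of measure that \eqref{measures} persists. This defines $g_{j+1}$ and $G_{j+1}\subset G_j\setminus Z_j$. We have $g_{j+1}=g_j$ outside $G_j$, and we may arrange that $|g_{j+1}-g_j|\le2^{-j}$.

Each $g_j$ is quasiregular and of degree one, hence quasiconformal, with dilatation bounded independently of $j$. So the uniform limit $g$ is quasiconformal and equals the identity outside $Q_1$. Since $g=g_j$ outside $G_j$ and $|G_j|\to0$, we have $\KK(Dg)\le\kappa'$ almost everywhere.

Let $\A(y)=\int_{(-1,1)^{n-1}}\J g(x,y)\,dx$ and $q=s/(n-1)$. On $Z_j$ we have $\J g=\lambda^{j(n-1)}$. By H\"older's inequality and \eqref{measures},
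$$\int_{Y_j}\A^q\ge|Y_j|^{1-q}\bigl(\lambda^{j(n-1)}|Z_j|\bigr)^q\ge c'\theta^j\lambda^{js}=c'>0$$
for all $j$. Because $|Y_j|\to0$, this forces
\begin{equation}\label{diverge}
\int_{-1}^1\A(y)^{\frac{\alpha+n}{n-1}}\,dy=\infty.
\end{equation}

\subsection{Proof of Theorem \ref{example}}
Let $\Theta(z)=\Theta_{1/2}(\tau z)$, with the chart \eqref{chart} and a small $\tau>0$. Define $f=\Theta\circ g^{-1}\circ\Theta^{-1}$ on $\Theta(Q_1)$, and let $f$ be the identity on the rest of $\B$. Then $f$ is a quasiconformal self-map of $\B$, and $\KK_f\le(1+O(\tau))\kappa'\le\kappa$ for small $\tau$. For $|y|<1$,
$$F_{1/2+\tau y}\supset\Theta\bigl(g((-1,1)^{n-1}\times\{y\})\bigr).$$
As $\Theta$ is bi-Lipschitz, $\A(y)\lesssim\sigma(F_{1/2+\tau y})$ for almost every $y$. By \eqref{diverge}, condition (5) fails for every $p>0$.

For the last assertion, take $\kappa=\frac12(H+1/H)$. Then $\kappa-1=(H-1)^2/(2H)$, and $f$ is $K$-quasiconformal by \eqref{compare}.\qed

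\begin{proof}[Proof of Corollary~\ref{cor}]
The mappings of Theorem~\ref{example} are bounded, so they satisfy (1). This gives the two upper bounds. The lower bounds follow from Theorem~\ref{main}(a) and \eqref{compare}. The limit follows from the upper bound and Theorem~\ref{main}(b) with $\eps^2=\kappa-1$.
\end{proof}

\begin{rem}
By \eqref{KK}, the example with $\kappa=\frac12(H+1/H)$ has ratio of largest to smallest singular value at most $H$ almost everywhere. Its inverse is therefore $K$-quasiconformal as well. Hence the bounds for $\alpha_n(K)$ remain true if $K$ is taken to be the maximum of the outer and inner dilatations.
\end{rem}

\end{document}
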